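\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}

\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\cli}{\mathcal{I}}
\newcommand{\clj}{\mathcal{J}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clo}{\mathcal{O}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clu}{\mathcal{U}}
\newcommand{\clw}{\mathcal{W}}
\newcommand{\clx}{\mathcal{X}}
\newcommand{\clz}{\mathcal{Z}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\NI}{\noindent}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\newtheorem{Theorem}{\sc Theorem}[section]
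\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\sc Remark}

\begin{document}

\title[Nilpotent entries of contractions]{The nilpotent entries of a contraction with polynomial characteristic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A completely non unitary contraction $T$ with polynomial characteristic function has an upper triangular form whose diagonal consists of a shift, a nilpotent operator and a co-shift. Foias and Sarkar singled out two minimal forms, proved that their nilpotent entries $N_0$ and $N_{*0}$ are quasi-similar, and asked whether quasi-similarity can be improved to unitary equivalence. We prove a converse of their theorem: any two quasi-similar nilpotent pure contractions are the entries $N_0$ and $N_{*0}$ of some $T$. Hence the answer is negative, even for similarity. Purity cannot be omitted. Without it we give necessary and sufficient conditions in two cases, one of which includes all matrix polynomials. We also find all values of the degree and of the two multiplicities for which unitary equivalence, or similarity, is guaranteed.
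\end{abstract}

\maketitle

\section{Introduction}

A triangular form helps to classify an operator only to the extent that its diagonal is determined by the operator. In this paper we examine how far this is so for completely non unitary (c.n.u.) contractions whose characteristic functions are polynomials.

We first fix the terminology. Hilbert spaces are complex and separable. For a contraction $T$ we put $D_T=(I-T^*T)^{1/2}$ and $\cld_T=\overline{\ran}\,D_T$. We call $T$ \emph{pure} if $\|Th\|<\|h\|$ for all $h\neq0$, that is, if $\ker D_T=\{0\}$. In this case $T^*$ is also pure, and the norm of $T$ may still be one. A \emph{quasi-affinity} is an injective bounded operator with dense range. Operators $A$ and $A'$ are \emph{quasi-similar} if $YA=A'Y$ and $AZ=ZA'$ for some quasi-affinities $Y$ and $Z$. For nilpotent contractions the existence of $Y$ already implies that of $Z$ (see \cite[Chapter III, Proposition 5.1]{B}, and also \cite{ADF}). A c.n.u.\ contraction $T$ on $\clh$ is determined up to unitary equivalence by its characteristic function \cite[Chapter VI]{NF}
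\[
\Theta_T(z)=\Big[-T+\sum_{k\ge0}z^{k+1}D_{T^*}T^{*k}D_T\Big]\Big|_{\cld_T}\qquad(|z|<1).
\]

Foias and Sarkar \cite{FS} proved that $\Theta_T$ is a polynomial exactly when
\begin{equation}\label{rep}
T=\begin{bmatrix}S&*&*\\0&N&*\\0&0&C\end{bmatrix}\quad\text{on}\quad\clh=\clk_1\oplus\clk_0\oplus\clk_{-1},
\end{equation}
with $S$ and $C^*$ unilateral shifts and $N$ nilpotent. The multiplicities $s$ of $S$ and $c$ of $C^*$ depend only on $T$ \cite[Theorem 4.1]{FS}. To discuss $N$, let
\[
\clm_1=\bigcap_{k\ge0}\ker D_TT^k,\qquad\clm_{-1}=\bigcap_{k\ge0}\ker D_{T^*}T^{*k}.
\]
These are the largest invariant subspaces of $T$ and of $T^*$ on which these operators are isometric. We call (\ref{rep}) \emph{minimal} if $\clk_0\cap\clm_1=\clk_0\cap\clm_{-1}=\{0\}$. Put $\clh_1=\clm_1\cap\clm_{-1}^\perp$ and $\clh_{-1}=\clm_{-1}\cap\clm_1^\perp$, and define $\clx$ and $\clx'$ by
\begin{equation}\label{can}
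\clh=\clh_1\oplus\clx\oplus\clm_{-1}=\clm_1\oplus\clx'\oplus\clh_{-1}.
\end{equation}
Let $N_0$ and $N_{*0}$ be the compressions of $T$ to $\clx$ and $\clx'$. When $\Theta_T$ is a polynomial, (\ref{can}) gives the two minimal representations constructed in \cite[Section 5]{FS}. It is shown there that $N_0$ and $N_{*0}$ are quasi-similar, and that they belong to a family of nilpotent entries, called ultra-minimal, which lies in one quasi-similarity class. Remark 5.6 of \cite{FS} asks whether this family lies in one unitary equivalence class. For monomials $\Theta_T$, the operators $N_0$ and $N_{*0}$ are indeed unitarily equivalent \cite[Theorem 7.5]{FS}.

Our main result, Theorem \ref{pure}, is a converse of the quasi-similarity theorem:

\smallskip
\NI\emph{Two nilpotent pure contractions are, up to unitary equivalence, the entries $N_0$ and $N_{*0}$ of a c.n.u.\ contraction with polynomial characteristic function if and only if they are quasi-similar.}
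\smallskip

\NI Thus the question has a negative answer, and among pure contractions no equivalence relation finer than quasi-similarity can take its place.

The statement is false if either operator is allowed not to be pure. To see what replaces it, we keep track of the operator $Y_T=P_{\clx'}|_{\clx}$, which intertwines $N_0$ and $N_{*0}$, and ask which triples $(A,A',Y)$ are of the form $(N_0,N_{*0},Y_T)$. Theorem \ref{triples} gives a necessary and sufficient condition when $A$ and $A'$ have essential norms less than one, and another when $\|Y\|<1$. The first of these settles the finite dimensional case completely. For the remaining triples we obtain only necessary conditions.

The positive part of the answer depends on the degree $n$ of $\Theta_T$ and on $s$ and $c$. By Theorem \ref{tri}, the nilpotent entries of all minimal representations are unitarily equivalent if $n=1$ or $\min\{s,c\}=0$, and similar if $\min\{s,c\}<\infty$. Neither conclusion extends to any other value of $(n,s,c)$, apart from the similarity which is implied by unitary equivalence.

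The work in \cite{FS} was continued by a factorization theorem for $\Theta_T$ in \cite{FPS}, and by versions for row contractions in \cite{Po} and \cite{BHS}. The closest earlier results, however, belong to the theory of passive systems. In that language $N_{*0}$ and $N_0$ are the state operators of the minimal optimal and minimal $*$-optimal realizations of $\Theta_{T^*}$, and $Y_T$ is Arov's pseudo-similarity between them; see \cite{A}, \cite{AKP} and the introduction of \cite{Ar}. Arov and Nudelman \cite{AN1}, \cite{AN2} gave criteria for all minimal passive realizations of a given function to be unitarily similar, or similar, as systems. We go in the opposite direction: the state operators are prescribed and the function has to be found. We are not aware of earlier results on this inverse problem. The coupling spaces and the completion theorem of Parrott that we use are standard tools of commutant lifting (\cite{Pa}, \cite{FF}).

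Section 2 contains an example of degree two which already answers the question of \cite{FS}.

In Section 3 we introduce the triple of a contraction and derive three necessary conditions. In Section 4 we construct contractions from triples, and in Section 5 we prove the criteria.

Section 6 contains the proof of the main result, and Section 7 treats similarity and unitary equivalence.

In Section 8 we consider binomial characteristic functions, which show that purity is needed.

\section{An Illustrative Example}

Let $0<a,t<1$. In $\mathbb{C}^2$ choose orthonormal bases $\{x,v_0\}$ and $\{x',u_0\}$ with $\ip{x}{x'}=t$. Let $\clh$ be the orthogonal sum of $\mathbb{C}^2$ and a space with orthonormal basis $\{e\}\cup\{u_k,v_k:k\ge1\}$. Define $T_{a,t}$ by
\[
e\mapsto ax,\qquad x'\mapsto0,\qquad u_k\mapsto u_{k+1},\qquad v_{k+1}\mapsto v_k\qquad(k\ge0).
\]
Write $J_n(\cle)$ for the operator $(h_1,\dots,h_n)\mapsto(0,h_1,\dots,h_{n-1})$ on $\cle^n$, and $J_n=J_n(\mathbb{C})$. The symbol $\cong$ denotes unitary equivalence.

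\begin{Proposition}\label{example}
$T=T_{a,t}$ is a c.n.u.\ contraction whose characteristic function is a polynomial of degree two. Moreover $s=c=1$, $N_0\cong aJ_2$ and $N_{*0}\cong atJ_2$.
\end{Proposition}

\NI\textsf{Proof.} $T$ maps an orthonormal basis to mutually orthogonal vectors of norm at most one. Its defect spaces are $\cld_T=\spn\{e,x'\}$ and $\cld_{T^*}=\spn\{e,x\}$, and in these bases
\[
\Theta_T(z)=\begin{bmatrix}\alpha z&atz^2\\-a&\alpha tz\end{bmatrix},\qquad\alpha=(1-a^2)^{1/2}.
\]
We have $T^*x'=ate+\ip{x'}{v_0}v_1$ and $Tx=\ip{x}{u_0}u_1$, and both inner products are nonzero. Therefore
\[
\clm_1^\perp=\bigvee\{e,x',v_1,v_2,\dots\},\qquad\clm_{-1}^\perp=\bigvee\{e,x,u_1,u_2,\dots\}.
\]
So $\clm_1=\bigvee_{k\ge0}u_k$ and $\clm_{-1}=\bigvee_{k\ge0}v_k$, which gives $s=c=1$. The vectors $u_0$ and $v_0$ are neither parallel nor orthogonal. It follows that $\clm_1\cap\clm_{-1}=\{0\}$, so that $T$ is c.n.u., and that $\clx=\spn\{e,x\}$ and $\clx'=\spn\{e,x'\}$. Finally $N_0e=ax$, $N_{*0}e=atx'$ and $N_0x=N_{*0}x'=0$.\qed

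\begin{Remark}
The entries $N_0$ and $N_{*0}$ of $T_{a,t}$ have different norms. For $\bigoplus_{k\ge2}T_{a,1/k}$ the entry $N_{*0}$ is compact and $N_0$ is not, so the two are not even similar.
\end{Remark}

In this example a shift and a co-shift are attached to a small space, along two lines whose angle determines the relation between $N_0$ and $N_{*0}$. The construction in Section 4 follows the same pattern.

\section{The triple of a contraction}

By a \emph{triple} $(A,A',Y)$ we mean two contractions $A$ on $\clx$ and $A'$ on $\clx'$, together with a contractive quasi-affinity $Y\colon\clx\to\clx'$ such that $YA=A'Y$.

The \emph{coupling space} of a contraction $Y\colon\clx\to\clx'$ is the Hilbert space $\clg$ spanned by isometric copies of $\clx$ and $\clx'$ with $\ip{x}{x'}=\ip{Yx}{x'}$. For instance, one may take $\clg=\clx'\oplus\cld_Y$ and identify $x$ with $Yx\oplus D_Yx$. In $\clg$ we have $Y=P_{\clx'}|_{\clx}$. Put
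\[
\cll_+=\clg\ominus\clx',\qquad\cll_-=\clg\ominus\clx,\qquad\cll=\cll_++\cll_-,
\]
where the sum is algebraic and need not be closed. Since $\cll_+\cap\cll_-=\{0\}$, each $g\in\cll$ is uniquely $g^++g^-$ with $g^\pm\in\cll_\pm$. For $a\in\clx'$ let
\[
\|a\|_Y=\inf\{\|u\|:D_{Y^*}u=a\}\in[0,\infty].
\]
The operator $Q=P_{\clx'}|_{\cll_-}$ is injective and $QQ^*=I-YY^*$. Hence $Q$ is a unitary operator from $\cll_-$ onto $\cld_{Y^*}$ followed by $D_{Y^*}$. Consequently, for $g\in\clg$,
\begin{equation}\label{range}
g\in\cll\iff\|P_{\clx'}g\|_Y<\infty,\quad\text{and then}\quad\|g^-\|=\|P_{\clx'}g\|_Y.
\end{equation}
Also $\dim\cll_+=\rank D_Y$ and $\dim\cll_-=\rank D_{Y^*}$. If $Y$ is a quasi-affinity, its polar decomposition shows that these two numbers are equal.

Now let $T$ be any c.n.u.\ contraction, so that $\clm_1\cap\clm_{-1}=\{0\}$. The definitions (\ref{can}) of $\clx$, $\clx'$, $N_0$ and $N_{*0}$ still make sense. The next proposition collects known facts (\cite{AKP}, \cite[Sections 3 and 5]{FS}).

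\begin{Proposition}\label{basic}
$(N_0,N_{*0},Y_T)$ is a triple. Its coupling space is $\clg=\clh\ominus(\clh_1\oplus\clh_{-1})$, and $\cll_\pm=\clm_{\pm1}\ominus\clh_{\pm1}$. Moreover, $\Theta_T$ is a polynomial of degree at most $n$ if and only if $N_0^n=0$.
\end{Proposition}

\NI\textsf{Proof.} By (\ref{can}), the orthogonal complements of $\clx'$ and $\clx$ in this space $\clg$ are $\clm_1\ominus\clh_1$ and $\clm_{-1}\ominus\clh_{-1}$. They intersect trivially, so $\clg=\clx\vee\clx'$. We have $\ker Y_T\subseteq\clx\cap\clm_1=\{0\}$, and likewise $\ker Y_T^*=\{0\}$. Both decompositions in (\ref{can}) make $T$ upper triangular. In particular
\begin{equation}\label{semi}
P_{\clx'}Th=N_{*0}P_{\clx'}h\qquad(h\in\clm_1\oplus\clx').
\end{equation}
For $x\in\clx$ we have $Tx-N_0x\in\clh_1$, so (\ref{semi}) gives $Y_TN_0=N_{*0}Y_T$. Finally, $D_TT^kD_{T^*}=0$ for all $k\ge n$ if and only if $T^n\clm_{-1}^\perp\subseteq\clm_1$. This means that $T^n(\clh_1\oplus\clx)\subseteq\clh_1$, that is, $N_0^n=0$.\qed

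\medskip
We say that $T$ \emph{realizes} $(A,A',Y)$ if unitary identifications of the two underlying spaces carry $(A,A',Y)$ to $(N_0,N_{*0},Y_T)$. If $A$ is nilpotent of order $n$, then every such $T$ has a characteristic function of degree $n$.

Given a triple, let $\widehat\clx$ be the Hausdorff completion of the space of pairs $[x,y]$, $x,y\in\clx$, for the seminorm
\begin{equation}\label{hat}
\|[x,y]\|^2=\|x+Ay\|^2+\|D_Ay\|^2=\|y+A^*x\|^2+\|D_{A^*}x\|^2 .
\end{equation}
Thus $\|[x,0]\|=\|[0,x]\|=\|x\|$ and $\ip{[0,y]}{[x,0]}=\ip{Ay}{x}$. Define $\widehat\clx'$ in the same way from $A'$. Let $\fN_+$ and $\fN_-$ be the closures in $\widehat\clx\oplus\widehat\clx'$ of
\[
\{[x,y]\oplus[Yx,Yy]:x,y\in\clx\}\quad\text{and}\quad\{[Y^*x',Y^*y']\oplus[x',y']:x',y'\in\clx'\}.
\]
We shall consider the following conditions on the triple.
\begin{enumerate}
\item[(a)] $\|A'a\|_Y=\|a\|_Y$ for every $a\in Y\ker D_A+\ker D_{A'}$.
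\item[(b)] If $a\in Y\ker D_A+\ker D_{A'}$, $|\lambda|\ne1$ and $\|A'a-\lambda a\|_Y<\infty$, then $\|a\|_Y<\infty$.
\item[(c)] $\|v\|=\|v'\|$ for every $v\oplus v'\in\fN_+\cap\fN_-$.
\end{enumerate}

\begin{Proposition}\label{nec}
The triple of a c.n.u.\ contraction $T$ satisfies \textup{(a)}, \textup{(b)} and \textup{(c)}.
\end{Proposition}

\NI\textsf{Proof.} Write $(A,A',Y)$ for the triple and put $\clm=\clm_1+\clm_{-1}$. Note that $\clm\cap\clg=\cll$. If a compression of $T$ preserves the norm of a vector, then so does $T$. Hence $\ker D_A$ and $\ker D_{A'}$ lie in $\ker D_T$. Since $x-Yx\in\clm_1$ for $x\in\clx$, it follows that $Y\ker D_A+\ker D_{A'}\subseteq\ker D_T$.

\NI\textsf{Step 1:} We claim that
\begin{equation}\label{zero}
h\in\ker D_T,\quad|\lambda|\ne1,\quad(T-\lambda)h\in\clm\quad\Longrightarrow\quad h\in\clm.
\end{equation}
Let $|\lambda|<1$ and $(T-\lambda)h=m_++m_-$ with $m_\pm\in\clm_{\pm1}$. The vector $m=\sum_{k\ge0}\lambda^kT^{*(k+1)}m_-$ lies in $T^*\clm_{-1}\subseteq\clm_{-1}\cap\ker D_T$, and $(T-\lambda)m=m_-$. Thus $(T-\lambda)(h-m)=m_+$, so $\mathbb{C}(h-m)+\clm_1$ is an invariant subspace contained in $\ker D_T$. Hence $h-m\in\clm_1$. If $|\lambda|>1$, then $Th\in\ker D_{T^*}$ and $(T^*-\lambda^{-1})Th=-\lambda^{-1}(T-\lambda)h\in\clm$. The first case, applied to $T^*$, gives $Th\in\clm$, and so $h\in\clm$.

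For $a\in\clx'$ we have $Ta-A'a\in\clm_1$. Therefore (\ref{zero}) and (\ref{range}) give (b).

\NI\textsf{Step 2:} Let $a$ be as in (a). If $\|a\|_Y=\infty$, then $\|A'a\|_Y=\infty$ by (b) with $\lambda=0$. Otherwise $a=a^++a^-$ and $D_Ta^-=0$. Then $T^*Ta^-=a^-$ and $D_{T^*}Ta^-=0$, so $Ta^-\in\clm_{-1}$. Since $\clh_{-1}^\perp$ is invariant, $Ta^-\in\cll_-$. By (\ref{semi}), $P_{\clx'}Ta^-=A'a$. Hence $\|A'a\|_Y=\|Ta^-\|=\|a^-\|=\|a\|_Y$.

\NI\textsf{Step 3:} Let $U$ be a unitary dilation of $T$. The map $[x,y]\mapsto x+Uy$ embeds each of $\widehat\clx$ and $\widehat\clx'$ isometrically in the dilation space. Let $v\oplus v'\in\fN_+\cap\fN_-$, and let $w$ be the difference of the images of $v$ and $v'$. Then $w$ belongs both to $\cll_+\vee U\cll_+$ and to $\cll_-\vee U\cll_-$. As $U=T$ on $\clm_1$ and $U^*=T^*$ on $\clm_{-1}$, we get $w\in\clm_1$ and $U^*w\in\clm_{-1}$. So $U^kw\in\clh$ for all $k\in\mathbb{Z}$. Since $T$ is c.n.u., $w=0$, which proves (c).\qed

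\section{Contractions constructed from a triple}

We use Parrott's theorem \cite{Pa} in the following form. Let $\clu_i$ be a linear manifold in a Hilbert space $\clk_i$, $i=1,2$. Let $F_1\colon\clu_1\to\clk_2$ and $F_2\colon\clu_2\to\clk_1$ have norms at most $\rho$ and satisfy
\begin{equation}\label{comp}
\ip{F_1u_1}{u_2}=\ip{u_1}{F_2u_2}\qquad(u_i\in\clu_i).
\end{equation}
Then there is an operator $F\colon\clk_1\to\clk_2$ of norm at most $\rho$ which extends $F_1$ and whose adjoint extends $F_2$. We need a version in which an isometric part of $F$ is prescribed.

\begin{Lemma}\label{parrott}
Let $F_1$, $F_2$ be contractions satisfying \textup{(\ref{comp})}, and let $W$ be a unitary operator from a closed subspace $\cli_1\subseteq\clk_1$ onto a closed subspace $\cli_2\subseteq\clk_2$. Suppose that $0\le\rho<1$ and that, for $u_i\in\clu_i$ and $v\in\cli_1$,
\begin{gather}
\ip{F_1u_1}{Wv}=\ip{u_1}{v},\qquad\ip{v}{F_2u_2}=\ip{Wv}{u_2},\label{p1}\\
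\|u_i\|^2-\|F_iu_i\|^2\ge(1-\rho^2)\dist(u_i,\cli_i)^2.\label{p2}
\end{gather}
Then there is $F_0\colon\cli_1^\perp\to\cli_2^\perp$ with $\|F_0\|\le\rho$ such that $F=W\oplus F_0$ extends $F_1$ and $F^*$ extends $F_2$.
\end{Lemma}

\NI\textsf{Proof.} Let $P_i$ be the projection onto $\cli_i^\perp$. By (\ref{p1}),
\[
(I-P_2)F_1u_1=W(I-P_1)u_1,\qquad(I-P_1)F_2u_2=W^*(I-P_2)u_2.
\]
Hence $\|P_1u_1\|^2-\|P_2F_1u_1\|^2=\|u_1\|^2-\|F_1u_1\|^2$. By (\ref{p2}), the map $P_1u_1\mapsto P_2F_1u_1$ is well defined and has norm at most $\rho$. The same holds for $P_2u_2\mapsto P_1F_2u_2$. The two displayed identities and (\ref{comp}) show that these maps again satisfy (\ref{comp}). Parrott's theorem now provides $F_0$.\qed

\medskip
For the rest of this section, $(A,A',Y)$ is a triple whose spectral radii $r(A)$ and $r(A')$ are less than one. A \emph{completion} of the triple is a contraction $R$ on the coupling space $\clg$ with $R|_{\clx}=A$ and $R^*|_{\clx'}=A'^*$. For a completion,
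\[
R\cll_+\subseteq\cll_+,\quad R^*\cll_-\subseteq\cll_-,\quad P_{\clx'}R=A'P_{\clx'},\quad P_{\clx}R^*=A^*P_{\clx}.
\]

\begin{Lemma}\label{radius}
If $R$ is a completion, and either $\|Y\|<1$ or $D_R$ is Fredholm, then $r(R)<1$.
\end{Lemma}

\NI\textsf{Proof.} Otherwise there are unit vectors $g_j$ and $|\lambda|=1$ with $(R-\lambda)g_j\to0$. Then $(R^*-\bar\lambda)g_j\to0$ and $D_Rg_j\to0$. Since $A'-\lambda$ and $A^*-\bar\lambda$ are invertible, $P_{\clx'}g_j\to0$ and $P_{\clx}g_j\to0$. If $\|Y\|<1$, then $\clg$ is the topological direct sum of $\clx$ and $\clx'$, and this is impossible. If $D_R$ is Fredholm, a subsequence of $(g_j)$ converges to a unit vector orthogonal to $\clx\vee\clx'=\clg$, which is again impossible.\qed

\medskip
Let $U$ be the minimal unitary dilation of a completion $R$. By \cite[Chapter II, Theorem 1.1]{NF} it acts on
\[
\bigoplus_{k\ge0}U^k\clw_+\ \oplus\ \clg\ \oplus\ \bigoplus_{k\ge0}U^{*k}\clw_-,
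\]
where $\clw_+=\overline{(U-R)\clg}$ and $\clw_-=\overline{(U^*-R^*)\clg}$, and $U(\clg\oplus\clw_-)=\clg\oplus\clw_+$. Put
\begin{gather*}
\clf_+=\overline{(U-R)\cll_+},\qquad\clf_-=\overline{(U^*-R^*)\cll_-},\qquad\cln_\pm=\cll_\pm\vee U\cll_\pm,\\
\cls_+=\bigoplus_{k\ge0}U^k\clf_+,\qquad\cls_-=\bigoplus_{k\ge0}U^{*k}\clf_- .
\end{gather*}
Let $T_R$ be the compression of $U$ to $\clh=\cls_+\oplus\clg\oplus\cls_-$.

\begin{Proposition}\label{model}
Suppose that $r(R)<1$, that $\cln_+\cap\cln_-=\{0\}$, and that the following condition holds.
\begin{enumerate}
\item[(Z)] Let $g_k\in\clg$ and $n_k^\pm\in\cln_\pm$ $(k\ge0)$ tend to zero. If $Ug_k-g_{k+1}=n_k^++n_k^-$ for all $k$, or if $g_k-Ug_{k+1}=n_k^++n_k^-$ for all $k$, then every $g_k$ lies in $\cll$.
\end{enumerate}
Then $T_R$ is c.n.u., it realizes $(A,A',Y)$, and its subspaces $\clh_{\pm1}$ are $\cls_\pm$.
\end{Proposition}

\NI\textsf{Proof.} A vector $h$ belongs to the subspace $\clm_1$ of $T_R$ if and only if $U^kh\in\clh$ for all $k\ge0$. The space $\cls_+\oplus\cll_+$ is invariant for $U$, so it is contained in $\clm_1$.

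Conversely, let $h\in\clm_1$, and let $g_k$ and $e_k$ be the components of $U^kh$ in $\clg$ and $\clf_-$. The component of $h$ in $\cls_-$ is $\sum_kU^{*k}e_k$, so $\sum_k\|e_k\|^2<\infty$. Moreover
\[
U(g_k+e_k)=g_{k+1}+f_k\quad\text{with}\quad f_k\in\clf_+ .
\]
Thus $g_{k+1}=Rg_k+P_{\clg}Ue_k$. Since $r(R)<1$, we obtain $g_k\to0$, and then $f_k\to0$. As $f_k\in\cln_+$ and $Ue_k\in\cln_-$, condition (Z) gives $g_k\in\cll$. Consequently
\[
Ug_k^--g_{k+1}^-+Ue_k=f_k-Ug_k^++g_{k+1}^+\in\cln_-\cap\cln_+=\{0\}.
\]
So $U^*g_{k+1}^-=g_k^-+e_k$, whence
\[
g_k^-=R^*g_{k+1}^-\quad\text{and}\quad\|g_{k+1}^-\|^2=\|g_k^-\|^2+\|e_k\|^2 .
\]
The sequence $(g_k^-)$ is therefore bounded, and $r(R)<1$ forces $g_k^-=0$ for all $k$. Then all $e_k$ vanish, and $h\in\cls_+\oplus\cll_+$.

We have shown that $\clm_1=\cls_+\oplus\cll_+$. The same argument with $U^*$ in place of $U$, using the second alternative in (Z), gives $\clm_{-1}=\cll_-\oplus\cls_-$. These two spaces intersect trivially, so $T_R$ is c.n.u. Since $Y$ is a quasi-affinity, $\clx\cap\cll_+=\clx'\cap\cll_-=\{0\}$. Hence $\clh_{\pm1}=\cls_\pm$, and the middle spaces in (\ref{can}) are the given $\clx$ and $\clx'$. The compressions of $T_R$ to them are those of $R$, namely $A$ and $A'$, and $P_{\clx'}|_{\clx}=Y$.\qed

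\section{The triples that occur}

A contraction $A$ has essential norm $\|A\|_e<1$ exactly when $\ker D_A$ is finite dimensional and $\|A|_{\cld_A}\|<1$.

\begin{Theorem}\label{triples}
Let $(A,A',Y)$ be a triple with $r(A)<1$ and $r(A')<1$, for instance a nilpotent one.

\NI\textup{(i)} If $\|A\|_e<1$ and $\|A'\|_e<1$, the triple is realized by a c.n.u.\ contraction if and only if \textup{(a)} and \textup{(b)} hold.

\NI\textup{(ii)} If $\|Y\|<1$, the triple is realized by a c.n.u.\ contraction if and only if \textup{(c)} holds.
\end{Theorem}

\NI\textsf{Proof.} Necessity is Proposition \ref{nec}. For sufficiency we find completions to which Proposition \ref{model} applies. Steps 1 and 2 prove (i), and Step 3 proves (ii).

\NI\textsf{Step 1:} Assume the hypotheses of (i), together with (a) and (b). Consider pairs $(\zeta,\omega)$ of vectors in $\clg$ such that
\begin{equation}\label{star}
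A^*P_{\clx}\omega=P_{\clx}\zeta,\qquad P_{\clx'}\omega=A'P_{\clx'}\zeta.
\end{equation}
The pairs $(\kappa,A\kappa)$ with $\kappa\in\ker D_A$ and $(\kappa',A'\kappa')$ with $\kappa'\in\ker D_{A'}$ have this property. Moreover, (\ref{star}) implies
\begin{equation}\label{gram}
\ip{\omega}{A\kappa}=\ip{\zeta}{\kappa},\qquad\ip{\omega}{A'\kappa'}=\ip{\zeta}{\kappa'}.
\end{equation}
Hence $V(\kappa+\kappa')=A\kappa+A'\kappa'$ is a well defined isometry on the finite dimensional space $\clj=\ker D_A+\ker D_{A'}\subseteq\clg$. We have $P_{\clx'}\clj=Y\ker D_A+\ker D_{A'}$. So (\ref{range}) and (a) show that a vector $\xi\in\clj$ lies in $\cll$ if and only if $V\xi$ does, and that then $\|(V\xi)^-\|=\|\xi^-\|$. In this case the pair $(\xi^-,(V\xi)^-)$ also satisfies (\ref{star}). By (\ref{gram}), the formula
\[
W(\eta+\xi^-)=V\eta+(V\xi)^-\qquad(\eta\in\clj,\ \xi\in\clj\cap\cll)
\]
therefore defines an isometry on the finite dimensional space $\cli$ of all such vectors $\eta+\xi^-$. Every pair $(\zeta,W\zeta)$ satisfies (\ref{star}).

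Apply Lemma \ref{parrott} with $\clk_1=\clk_2=\clg$, $\cli_1=\cli$, $F_1=A$ on $\clx$ and $F_2=A'^*$ on $\clx'$. Here (\ref{comp}) is the relation $YA=A'Y$, and (\ref{p1}) is (\ref{star}). Since $\ker D_A\subseteq\cli$ and $\ker D_{A'^*}=A'\ker D_{A'}\subseteq W\cli$, the inequality (\ref{p2}) holds with $\rho$ equal to the larger of $\|A|_{\cld_A}\|$ and $\|A'|_{\cld_{A'}}\|$. We obtain a completion $R=W\oplus R_0$ with $\|R_0\|<1$. Thus $\ker D_R=\cli$, the operators $D_R$ and $D_{R^*}$ are Fredholm, and $r(R)<1$ by Lemma \ref{radius}.

If $\zeta=\eta+\xi^-\in\cli$, then $\zeta\equiv\eta$ and $R\zeta\equiv V\eta$ modulo $\cll$. If in addition $\zeta\in\cll$, then $\zeta^-=(\eta+\xi)^-$. From this and (b) we get, for $\zeta\in\cli$,
\begin{gather}
\zeta\in\cll\iff R\zeta\in\cll,\quad\text{and then }\ \zeta^\pm\in\cli,\ \ R\zeta^\pm=(R\zeta)^\pm;\label{R1}\\
R\zeta-\lambda\zeta\in\cll,\ \ |\lambda|\ne1\ \Longrightarrow\ \zeta\in\cll.\label{R2}
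\end{gather}

\NI\textsf{Step 2:} We check the other two hypotheses of Proposition \ref{model}. Since $\|(U-R)g\|=\|D_Rg\|$ and $D_R$ is Fredholm, the space $\cll_++U\cll_+=\cll_+\oplus(U-R)\cll_+$ is closed. The same is true of $\cll_-+U\cll_-$. So $\cln_\pm=\cll_\pm+U\cll_\pm$. Note also that, for $\zeta\in\clg$, we have $U\zeta\in\clg$ if and only if $\zeta\in\cli$, and then $U\zeta=R\zeta$.

Suppose that $l_++Uk_+=-(l_-+Uk_-)$ with $l_\pm,k_\pm\in\cll_\pm$. Then $\zeta=k_++k_-$ belongs to $\cli$ and $R\zeta=-l_+-l_-$. By (\ref{R1}), $Uk_+=Rk_+=-l_+$. Thus $\cln_+\cap\cln_-=\{0\}$.

Now take sequences as in (Z). By the open mapping theorem, $n_k^++n_k^-=l_k+Um_k$ with $l_k,m_k\in\cll$ and $m_k\to0$. Put $\zeta_k=g_k-m_k$ in the first alternative and $\zeta_k=g_{k+1}+m_k$ in the second. Then $\zeta_k\in\cli$ and $\zeta_k\to0$. Modulo $\cll$ we have
\[
g_k\equiv\zeta_k,\ \ g_{k+1}\equiv R\zeta_k,\qquad\text{respectively}\qquad g_{k+1}\equiv\zeta_k,\ \ g_k\equiv R\zeta_k.
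\]
In particular $\zeta_{k+1}\equiv R\zeta_k$, respectively $R\zeta_{k+1}\equiv\zeta_k$. Let $\dot\zeta_k$ be the class of $\zeta_k$ in the finite dimensional space $\cli/(\cli\cap\cll)$. By (\ref{R1}), $\dot\zeta_k\mapsto\dot\zeta_{k+1}$ extends to a linear map on the span of these classes, and the powers of this map tend to zero. If the span is nonzero, the map has an eigenvalue $\lambda$ with $|\lambda|<1$. This yields $\zeta\in\cli\setminus\cll$ with $R\zeta\equiv\lambda\zeta$, respectively $\zeta\equiv\lambda R\zeta$, contrary to (\ref{R2}). Hence all $\zeta_k$ lie in $\cll$, and so do all $g_k$. This proves (i).

\NI\textsf{Step 3:} Assume that $\|Y\|<1$ and that (c) holds. Then $\fN_+\cap\fN_-$ is the graph of a unitary operator $W$ from a closed subspace of $\widehat\clx$ onto a closed subspace of $\widehat\clx'$. This time we apply Lemma \ref{parrott} with $\clk_1=\widehat\clx$, $\clk_2=\widehat\clx'$ and
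\[
F_1[0,y]=[0,Yy],\qquad F_2[x',0]=[Y^*x',0].
\]
From $YA=A'Y$ we get
\[
\ip{[0,Yy]}{[x',y']}=\ip{[0,y]}{[Y^*x',Y^*y']},\qquad
\ip{[x,y]}{[Y^*x',0]}=\ip{[Yx,Yy]}{[x',0]}.
\]
These identities give (\ref{comp}). They also give (\ref{p1}), because the graph of $W$ lies in both $\fN_-$ and $\fN_+$. The inequality (\ref{p2}) holds with $\rho=\|Y\|$. Let $F=W\oplus F_0$ be the resulting contraction, and let $\widehat\clg$ be its coupling space. Since $\|F_0\|<1$, the map
\[
\pi\colon\widehat\clx\oplus\widehat\clx'\to\widehat\clg,\qquad\pi(v\oplus v')=v-v',
\]
is onto, and its kernel is the graph $\fN_+\cap\fN_-$ of $W$.

In $\widehat\clg$ we have $\ip{[x,0]}{[x',0]}=\ip{[0,x]}{[0,x']}=\ip{Yx}{x'}$. So there are isometries $j_0,j_1\colon\clg\to\widehat\clg$ with $j_0u=[u,0]$ and $j_1u=[0,u]$ for $u$ in $\clx$ or in $\clx'$. Let $R=j_0^*j_1$. Then
\[
\ip{Ry}{x}=\ip{Ay}{x},\qquad\ip{Ry}{x'}=\ip{YAy}{x'},\qquad\ip{Ry'}{x'}=\ip{A'y'}{x'}
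\]
for $x,y\in\clx$ and $x',y'\in\clx'$, which says that $R$ is a completion. By Lemma \ref{radius}, $r(R)<1$. Condition (Z) is trivial, since $\cll=\clg$ by (\ref{range}).

The map $j_0g+j_1k\mapsto g+Uk$ identifies $\widehat\clg$ with $\clg\vee U\clg$. The vectors $x-Yx$ are dense in $\cll_+$, and the vectors $Y^*x'-x'$ are dense in $\cll_-$. Hence $\pi(\fN_\pm)$ is dense in $\cln_\pm$. It is also closed, because $\pi$ is onto and $\fN_\pm\supseteq\ker\pi$. Therefore $\cln_+\cap\cln_-=\pi(\fN_+\cap\fN_-)=\{0\}$, and Proposition \ref{model} applies.\qed

\begin{Corollary}\label{strict}
Every triple with $\|A\|<1$ and $\|A'\|<1$ is realized by a c.n.u.\ contraction. If $A$ is nilpotent, this contraction can be chosen with $s=c=\rank D_Y$.
\end{Corollary}

\NI\textsf{Proof.} Conditions (a) and (b) concern only the zero vector. The completion in Step 1 has $\|R\|<1$, so $\dim\clf_\pm=\dim\cll_\pm=\rank D_Y$. These are the multiplicities of $T_R|_{\clh_1}$ and $T_R^*|_{\clh_{-1}}$.\qed

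\begin{Remark}
If $\Theta_T$ is a matrix polynomial, then $\clx$ is finite dimensional. Conversely, if $\clg$ is finite dimensional, then $T_R$ has finite dimensional defect spaces. So the triples of matrix polynomials are exactly the finite dimensional nilpotent triples satisfying (a) and (b). We do not know a criterion for triples in which $\|Y\|=1$ and one of $\|A\|_e$, $\|A'\|_e$ equals one.
\end{Remark}

\section{Pure nilpotent operators}

For operators of norm less than one, Corollary \ref{strict} allows any intertwining contractive quasi-affinity. For pure contractions of norm one we shall have to choose it.

\begin{Theorem}\label{pure}
Let $A$ and $A'$ be nilpotent pure contractions on nonzero spaces $\clx$ and $\clx'$. There is a c.n.u.\ contraction with polynomial characteristic function for which $N_0\cong A$ and $N_{*0}\cong A'$ if and only if $A$ and $A'$ are quasi-similar.
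\end{Theorem}

In the next two lemmas, $(A,A',Y)$ is a triple in which $A$ and $A'$ are nilpotent and pure, and $\|Y\|<1$. All four defect operators of $A$ and $A'$ then have dense range. Let $\clz_Y\subseteq\clx\oplus\clx'$ be the set of vectors $(u-Aw)\oplus(w'-A'^*u')$, where $u,w\in\clx$ and $u',w'\in\clx'$ satisfy
\begin{equation}\label{Zrel}
YD_{A^*}u=D_{A'^*}u',\qquad Y^*D_{A'}w'=D_Aw.
\end{equation}

\begin{Lemma}\label{dense}
If $\clz_Y$ is dense in $\clx\oplus\clx'$, then $\fN_+\cap\fN_-=\{0\}$. In particular \textup{(c)} holds.
\end{Lemma}

\NI\textsf{Proof.} By (\ref{hat}), the four expressions
\[
a=x+Ay,\qquad\phi=D_Ay,\qquad b=y+A^*x,\qquad\psi=D_{A^*}x
\]
extend to continuous functions of $v\in\widehat\clx$, and $v$ is determined by $(a,\phi)$ and also by $(b,\psi)$. They satisfy $\phi=D_Ab-A^*\psi$ and $\psi=D_{A^*}a-A\phi$. We use primes for the corresponding functions of $v'\in\widehat\clx'$.

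Let $v\oplus v'\in\fN_+\cap\fN_-$, and let $u,u',w,w'$ satisfy (\ref{Zrel}). Passing to the limit from the vectors which generate $\fN_+$ and $\fN_-$, we find
\begin{equation}\label{lim}
a'=Ya,\quad\ip{\phi'}{w'}=\ip{\phi}{w},\qquad b=Y^*b',\quad\ip{\psi}{u}=\ip{\psi'}{u'}.
\end{equation}
Since $\|Y\|<1$, the equations $x=Y^*(a'-A'y')$ and $y'=Y(b-A^*x)$ have a solution $(x,y')$. Put
\[
x'=a'-A'y',\quad y=b-A^*x,\quad\sigma=\psi-D_{A^*}x,\quad\sigma'=\phi'-D_{A'}y'.
\]
Then $x=Y^*x'$ and $y'=Yy$. Also $\psi'=D_{A'^*}x'-A'\sigma'$ and $\phi=D_Ay-A^*\sigma$. Substituting in (\ref{lim}) and using (\ref{Zrel}), we obtain
\[
\ip{\sigma}{u}+\ip{\sigma'}{A'^*u'}=0,\qquad\ip{\sigma'}{w'}+\ip{\sigma}{Aw}=0.
\]
Thus $\sigma\oplus(-\sigma')$ is orthogonal to $\clz_Y$, and so it is zero. This means that $v=[x,y]$ and $v'=[x',y']$. Now $a'=Ya$ becomes $x'=Yx$, and $b=Y^*b'$ becomes $y=Y^*y'$. Hence $x=Y^*Yx$ and $y=Y^*Yy$, so $x,y,x',y'$ all vanish.\qed

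\begin{Lemma}\label{perturb}
Suppose that $\dim\clx=\infty$. Let $\cle\subseteq\clx$ and $\cle'\subseteq\clx'$ be finite dimensional subspaces, and let $p\oplus q\in\clx\oplus\clx'$ and $\varepsilon>0$. There are operators $K$ commuting with $A$ and $K'$ commuting with $A'$, of norms less than $\varepsilon$, such that $\widetilde Y=(I+K')Y(I+K)$ satisfies
\[
\widetilde Y|_{\cle}=Y|_{\cle},\qquad\widetilde Y^*|_{\cle'}=Y^*|_{\cle'},\qquad\dist(p\oplus q,\clz_{\widetilde Y})<\varepsilon.
\]
\end{Lemma}

\NI\textsf{Proof.} \textsf{Step 1:} Let $m\ge1$ be the least integer for which $A^m$ has finite rank. Since $Y$ is a quasi-affinity, $A'$ gives the same integer. By nilpotency we may enlarge $\cle$ and $\cle'$, keeping them finite dimensional, so that $\cle$ is invariant for $A$ and contains $\ran A^m$, while $\cle'$ is invariant for $A'^*$ and contains $\ran A'^{*m}$. Define $\beta\in\clx$ and $\gamma\in\clx'$ by
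\begin{equation}\label{bg}
\beta-AY^*\gamma=D_{A^*}p,\qquad\gamma-A'^*Y\beta=D_{A'}q.
\end{equation}
As $\|Y\|<1$, the map $p\oplus q\mapsto\beta\oplus\gamma$ is well defined, bounded and linear, and it has dense range. Since $A^{m-1}$ and $A'^{m-1}$ have infinite rank, each of the conditions $A^{m-1}\beta\in\cle$ and $A'^{*(m-1)}\gamma\in\cle'$ defines a proper closed subspace of vectors $p\oplus q$. After a small change of $p\oplus q$ we may assume that neither holds. Then $\beta,A\beta,\dots,A^{m-1}\beta$ are linearly independent modulo $\cle$, and $\gamma,A'^*\gamma,\dots,A'^{*(m-1)}\gamma$ are linearly independent modulo $\cle'$.

Choose $\beta_j=D_{A^*}u_j\to\beta$ and $\gamma_j=D_{A'}w_j'\to\gamma$. Put
\[
\cle_j=\cle+\spn\{A^k\beta_j:0\le k<m\},\qquad\cle_j'=\cle'+\spn\{A'^{*k}\gamma_j:0\le k<m\}.
\]
These spaces are invariant for $A$ and $A'^*$ respectively.

\NI\textsf{Step 2:} We use the following elementary fact. Let $G$ be an operator with dense range, and let $h_1^{(j)},\dots,h_r^{(j)}$ converge to linearly independent vectors. Then there is a constant $M$ such that, for large $j$, every system $\ip{Gz}{h_i^{(j)}}=c_i$ $(1\le i\le r)$ has a solution with $\|z\|\le M\max|c_i|$. Indeed, the Gram matrices of the vectors $G^*h_i^{(j)}$ converge to an invertible matrix.

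Apply this to the natural bases of $\cle_j$ and $\cle_j'$. Taking $G=D_A$ and $G=D_{A'^*}$, we find $t_j\to0$ and $t_j'\to0$ such that
\begin{align*}
\rho_j&=A^*(\beta_j-\beta)-Y^*(\gamma_j-\gamma)+D_At_j\ \perp\ \cle_j,\\
\rho_j'&=A'(\gamma_j-\gamma)-Y(\beta_j-\beta)+D_{A'^*}t_j'\ \perp\ \cle_j'.
\end{align*}
Taking $G=Y^*$ and $G=Y$, we find bounded sequences $z_j'\in\clx'$ and $z_j\in\clx$ such that $Y^*z_j'\perp\cle$, $Yz_j\perp\cle'$ and
\[
\ip{A^k\beta_j}{Y^*z_j'}=\ip{A'^{*k}\gamma_j}{Yz_j}=\delta_{k,m-1}\qquad(0\le k<m).
\]
The orthogonality relations and the injectivity of $Y$ and $Y^*$ give
\[
A^{*m}\rho_j=0,\qquad A^mz_j=0,\qquad A'^m\rho_j'=0,\qquad A'^{*m}z_j'=0.
\]
Consequently the operators $K_j'$ and $K_j$ defined by
\[
K_j'x'=\sum_{k=0}^{m-1}\ip{A'^{m-1-k}x'}{z_j'}A'^k\rho_j',\qquad
K_j^*x=\sum_{k=0}^{m-1}\ip{A^{*(m-1-k)}x}{z_j}A^{*k}\rho_j
\]
commute with $A'$ and $A$ respectively. Their norms tend to zero. By construction,
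\begin{gather*}
K_j\cle_j=\{0\},\qquad K_j'Y\cle=\{0\},\qquad K_j'Y\beta_j=\rho_j',\\
K_j'^*\cle_j'=\{0\},\qquad K_j^*Y^*\cle'=\{0\},\qquad K_j^*Y^*\gamma_j=\rho_j.
\end{gather*}

\NI\textsf{Step 3:} Let $\widetilde Y_j=(I+K_j')Y(I+K_j)$. It agrees with $Y$ on $\cle$, and its adjoint agrees with $Y^*$ on $\cle'$. Using (\ref{bg}), we compute
\begin{align*}
\widetilde Y_j\beta_j&=Y\beta_j+\rho_j'=D_{A'^*}u_j',&&\text{where }u_j'=D_{A'^*}Y\beta+A'(w_j'-q)+t_j',\\
\widetilde Y_j^*\gamma_j&=Y^*\gamma_j+\rho_j=D_Aw_j,&&\text{where }w_j=D_AY^*\gamma+A^*(u_j-p)+t_j.
\end{align*}
So $u_j,u_j',w_j,w_j'$ satisfy (\ref{Zrel}) for $\widetilde Y_j$. By (\ref{bg}) again,
\begin{align*}
u_j-Aw_j&=p+D_{A^*}(\beta_j-\beta)-At_j\to p,\\
w_j'-A'^*u_j'&=q+D_{A'}(\gamma_j-\gamma)-A'^*t_j'\to q.
\end{align*}
It remains to take $j$ large.\qed

\medskip
\NI\textsf{Proof of Theorem \ref{pure}.} Necessity is \cite[Theorem 5.2]{FS}. Conversely, let $Y_0$ be a quasi-affinity with $Y_0A=A'Y_0$ and $\|Y_0\|\le1/4$. If $\dim\clx<\infty$, then $\|A\|<1$ and $\|A'\|<1$, and Corollary \ref{strict} applies.

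Let $\dim\clx=\infty$. Fix a dense sequence $(h_i)_{i\ge1}$ in $\clx\oplus\clx'$ and put $\varepsilon_i=2^{-i-2}$. By Lemma \ref{perturb} we can choose inductively
\[
Y_i=(I+K_i')Y_{i-1}(I+K_i),\qquad\|K_i\|,\|K_i'\|<\varepsilon_i,
\]
and a vector $\tilde h_i\in\clz_{Y_i}$ with $\|\tilde h_i-h_i\|<\varepsilon_i$. Each $Y_i$ is an intertwining quasi-affinity of norm less than $1/2$. At each stage we include in $\cle$ and $\cle'$ the vectors $D_{A^*}u$ and $D_{A'}w'$ which occur in (\ref{Zrel}) for all the earlier $\tilde h_i$.

Since $\sum_i\varepsilon_i=1/4$, the $Y_i$ converge in norm to $Y=V'Y_0V$, where $V$ and $V'$ are invertible and commute with $A$ and $A'$ respectively. So $(A,A',Y)$ is a triple with $\|Y\|\le1/2$. By our choice of $\cle$ and $\cle'$, every $\tilde h_i$ belongs to $\clz_Y$, which is therefore dense. Lemma \ref{dense} and Theorem \ref{triples}(ii) provide a c.n.u.\ contraction realizing the triple. Its characteristic function is a polynomial by Proposition \ref{basic}.\qed

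\section{On similarity and unitary equivalence of the nilpotent operators}

We now determine what can be said in terms of the invariants $n$, $s$ and $c$ alone. Part (iii) below, and the case $\min\{s,c\}=0$ of part (i), are essentially known (see \cite[Section 5]{FS}, \cite{AKP} and \cite{Ar}). They are included to make the list complete.

\begin{Theorem}\label{tri}
Let $T$ be a c.n.u.\ contraction whose characteristic function is a polynomial of degree $n\ge1$. The nilpotent entries of any two minimal representations \textup{(\ref{rep})} of $T$ are
\begin{enumerate}
\item[(i)] unitarily equivalent, if $n=1$ or $\min\{s,c\}=0$;
\item[(ii)] similar, if $\min\{s,c\}<\infty$;
\item[(iii)] quasi-similar, in all cases.
\end{enumerate}
For every $n\ge2$ and $1\le s,c\le\infty$ there is a $T$ with these invariants for which $N_0\not\cong N_{*0}$. If $s=c=\infty$, it can be chosen so that $N_0$ and $N_{*0}$ are not similar.
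\end{Theorem}

\NI\textsf{Proof.} \textsf{Step 1:} We show that
\begin{equation}\label{rk}
\dim\cll_+=\dim\cll_-=\rank D_{Y_T}\le n\min\{s,c\}.
\end{equation}
Suppose that $T^nm\in\cll_+$ with $m\in\clm_1$. For $h\in\clm_{-1}^\perp$ we have $T^nh\in\clh_1$, so $\ip{h}{m}=\ip{T^nh}{T^nm}=0$. Hence $m\in\clm_1\cap\clm_{-1}=\{0\}$. Thus the projection onto $\clm_1\ominus T^n\clm_1$, a space of dimension $ns$, is injective on $\cll_+$. Passing to $T^*$ gives $\dim\cll_-\le nc$.

\NI\textsf{Step 2:} Let (\ref{rep}) be minimal. Since $\clk_{\pm1}\subseteq\clm_{\pm1}$, minimality gives $\clk_1=\clm_1\cap\clk_{-1}^\perp\supseteq\clh_1$, and likewise $\clk_{-1}\supseteq\clh_{-1}$. So $\clk_0\subseteq\clg$. Let $Z=P_{\clx'}|_{\clk_0}$. Its kernel is $\clk_0\cap\cll_+=\{0\}$. A vector of $\clx'$ orthogonal to $\clk_0$ lies in $\clk_{-1}\cap\clm_1^\perp\subseteq\clh_{-1}$, and hence is zero. So $Z$ is a quasi-affinity, and $ZN=N_{*0}Z$ by (\ref{semi}). This proves (iii).

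Moreover $I-Z^*Z=P_{\clk_0}P_{\cll_+}|_{\clk_0}$ has rank at most $n\min\{s,c\}$. Therefore $Z$ is invertible if $\min\{s,c\}<\infty$, and unitary if $\min\{s,c\}=0$. If $n=1$, then $N$ and $N_{*0}$ are zero operators on spaces of the same dimension. This proves (i) and (ii).

\NI\textsf{Step 3:} For $n\ge2$ and $0<t<1$ put
\[
A=\tfrac12J_n,\qquad Y_t=\operatorname{diag}(1,\dots,1,t),\qquad A_t'=Y_tAY_t^{-1}.
\]
Then $\|A_t'\|\le1/2$ and $A_t'^{\,n-1}=tA^{n-1}$, so $A_t'\not\cong A$. By Corollary \ref{strict}, $(A,A_t',Y_t)$ is realized with $s=c=1$. Adding a shift and a co-shift as direct summands produces any $s,c\ge1$ and does not change the triple. Finally, the direct sum of the triples $(A,A'_{1/k},Y_{1/k})$, $k\ge2$, is realized with $s=c=\infty$. For it, $N_{*0}^{n-1}$ is compact and $N_0^{n-1}$ is not.\qed

\medskip
Combining (\ref{rk}) with Corollary \ref{strict}, we obtain the counterpart of Theorem \ref{pure} for finite multiplicities.

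\begin{Corollary}
Let $A$ and $A'$ be nilpotent operators of norm less than one. They are the entries $N_0$ and $N_{*0}$ of a c.n.u.\ contraction with $\min\{s,c\}<\infty$ if and only if $YA=A'Y$ for some invertible contraction $Y$ such that $I-Y^*Y$ has finite rank.
\end{Corollary}

\section{The case of binomial characteristic functions}

In this last section we show that neither operator in Theorem \ref{pure} can be allowed to be an arbitrary nilpotent contraction. The obstruction comes from the following extension of the result on monomials in \cite[Theorem 7.5]{FS}.

\begin{Theorem}\label{binomial}
For a c.n.u.\ contraction $T$ and $n\ge1$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\Theta_T(z)=\Theta_0+z^n\Theta_n$ for some operators $\Theta_0$ and $\Theta_n$;
\item[(ii)] $N_0\cong J_n(\cle)$ for some Hilbert space $\cle$;
\item[(iii)] $N_{*0}\cong J_n(\cle')$ for some Hilbert space $\cle'$.
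\end{enumerate}
In this case $N_0\cong N_{*0}$.
\end{Theorem}

\NI\textsf{Proof.} Put $M_k=D_TT^kD_{T^*}$. Condition (i) says that $M_k=0$ for $k\ne n-1$. It is unchanged when $T$ is replaced by $T^*$, whose triple is $(N_{*0}^*,N_0^*,Y_T^*)$. So it suffices to prove that (ii) implies (i) and that (i) implies (iii).

Since $\cld_{T^*}\subseteq\clh_1\oplus\clx$, we have $M_k=D_TN_0^kP_{\clx}D_{T^*}$. Also $\ker D_{N_0}\subseteq\ker D_T$ and $\ker D_{N_0^*}\subseteq\ker D_{T^*}$. Hence $M_k$ factors through $P_{\cld_{N_0}}N_0^kP_{\cld_{N_0^*}}$. Under (ii), this operator vanishes for $k\ne n-1$.

Now assume (i). For $k>l\ge0$, the identity $TT^*=I-D_{T^*}^2$ gives
\[
D_TT^kT^{*l}D_T=M_{k-l-1}T-\sum_{i=0}^{l-1}M_{k-l+i}M_i^*,
\]
and this is zero unless $k-l=n$. Therefore $\clm_1^\perp=\clo_0\oplus\dots\oplus\clo_{n-1}$, where
\[
\clo_j=\bigvee\{T^{*k}\cld_T:k\ge0,\ k+j\equiv n-1\ (\mathrm{mod}\ n)\}.
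\]
Let $P$ be the projection onto $\clm_1^\perp$. By (i), the space $\clx_j'=\overline{PT^j\cld_{T^*}}$ is contained in $\clo_j$ for $j<n$, and it is zero for $j\ge n$. Since $\clx'=\overline{P\clm_{-1}^\perp}$, we have $\clx'=\clx_0'\oplus\dots\oplus\clx_{n-1}'$, and $N_{*0}\clx_j'$ is dense in $\clx_{j+1}'$. For $j<n-1$ we have $\clo_j=\overline{T^*\clo_{j+1}}$ and $\clo_{j+1}\perp\cld_{T^*}$. So $T$ maps $\clo_j$ unitarily onto $\clo_{j+1}$, and $N_{*0}$ maps $\clx_j'$ unitarily onto $\clx_{j+1}'$. This proves (iii).

Finally, $\dim\cle=\dim\cle'$, because $Y_T$ is a quasi-affinity which intertwines $N_0^{n-1}$ and $N_{*0}^{n-1}$.\qed

\medskip
For $n\ge2$ and $0<t<1$, the operators $J_n(\cle)$ and $tJ_n(\cle)$ are similar, and the second is pure. By Theorem \ref{binomial} they are not the entries $N_0$ and $N_{*0}$ of any contraction, in either order. We end with two remarks which show how sensitive this obstruction is.

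\begin{Remark}
The pair $A=J_2\oplus0$, $A'=tJ_2\oplus0$ on $\mathbb{C}^3$ does occur. Indeed, let
\[
Y=\frac12\begin{bmatrix}1&0&0\\0&t&\sqrt{3(1-t^2)}\\0&0&1\end{bmatrix}.
\]
Then $YA=A'Y$ and $\|Y\|<1$, so (b) holds. In the standard basis, $Y\ker D_A+\ker D_{A'}=\mathbb{C}e_1$ and $\|e_1\|_Y^2=\|te_2\|_Y^2=4/3$, so (a) holds. Theorem \ref{triples}(i) applies.
\end{Remark}

\begin{Remark}
The operator of Section 2 also makes sense for $a=1$. It is then a c.n.u.\ contraction with characteristic function $tz^2$, so $N_0\cong N_{*0}\cong J_2$. However, the decomposition
\[
\clk_1=\bigvee_{k\ge0}u_k,\qquad\clk_0=\spn\{e,x'\},\qquad\clk_{-1}=\bigvee_{k\ge1}v_k
\]
gives a minimal representation with $N\cong tJ_2$. So even a scalar monomial has minimal nilpotent entries which are not unitarily equivalent.
\end{Remark}

\end{document}
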